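# Universality of the small singular values of shifted real i.i.d. matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a large real matrix with i.i.d. entries. We show that the small singular values of $X-z$ have the same joint statistics as in the real Ginibre ensemble, up to an error $N^{-1/8+\epsilon}$, uniformly in the closed unit disk. We prove that they converge, with all correlation functions, to a point process depending only on the limits of $N^{1/2}|\Im z|$ and $N^{1/2}(1-|z|^2)$. This is the complex Ginibre process whenever $N^{1/2}|\Im z|\to\infty$, however slowly. In the bulk it is the hard edge crossover between the chiral orthogonal and chiral unitary ensembles.

## 1. Introduction

The symmetry class of a non-Hermitian random matrix is visible in its local spectrum only near the real axis. For real Ginibre eigenvalues this is known from exact formulas [2]: complex Ginibre statistics take over at distances much larger than $N^{-1/2}$ from the axis. We study the same question for the small singular values of $X-z$.

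Cipolloni, Erdős and Schröder [8] computed the one-point function of these singular values for real Ginibre matrices, following their work on the complex case [9]. With $\tilde\eta=N^{1/2}|\Im z|$ and $\tilde\delta=N^{1/2}(1-|z|^2)$, their theorem covers $\tilde\eta=0$ or $\tilde\eta\sim1$, together with $\tilde\delta=0$ or $\tilde\delta\ge C_1$ for a large constant $C_1$. They recover the complex formula by sending $\tilde\eta\to\infty$ after $N\to\infty$.

For non-Gaussian real matrices, universality is known at $z=0$ [24] and for bulk shifts with $|\Im z|\sim1$ [10, Theorem 2.8]. The Dyson Brownian motion analysis of [6] applies to real shifts in the bulk, and a two-moment comparison at the edge appears in [11]. Bulk universality of the eigenvalues was established in [20]. To our knowledge, higher correlations of the singular values in the transitional regime have not been determined, even for Gaussian matrices.

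Here we treat all correlation functions, all entry distributions with finite moments, and every shift in the closed disk or within $O(N^{-1/2})$ of it. The proof has two independent parts.

The first is a Green function comparison with only two matching moments. In the bulk, power counting gives the third and fourth cumulant terms the sizes $N^{1/2}$ and $1$. We show that loop equations for individual rows and columns make both small. Microscopic loop equations were used by Bourgade and Huang [4], and then in [17], to identify a limit through a characterization theorem. We use them inside the comparison, so no knowledge of the limit is needed. Cancellations of cumulant terms at a spectral edge appear in [19], and approximate rotation invariance in a few coordinates is an idea from [21, 24]. We also need a weak bound on overlaps of left and right singular vectors. Sharper bounds are known in the bulk [7] and at the edge [23]; we prove a uniform one.

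The second part deduces the Gaussian limit from that of the eigenvalues. We use a matrix version of the Schur recursion of Bourgade and Dubach [3], and recover the singular values from finite Gram matrices, as in [22, 24].

### Notations and conventions

We write $Y\prec\phi$, or $Y=O_\prec(\phi)$, if $\mathbf P(|Y|>N^\epsilon\phi)\le N^{-D}$ for all $\epsilon,D>0$ and large $N$. Our variables have polynomially bounded moments, so such bounds pass to expectations. The symbols $\lesssim$ and $\sim$ hide constants independent of $N$. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We set $\langle A\rangle=N^{-1}\operatorname{Tr}A$, and $E_{ab}$ are the matrix units.

## 2. Main results

Let $X=(x_{ab})$ be an $N\times N$ matrix with i.i.d. entries distributed as $N^{-1/2}\chi$, where
$$\chi\in\mathbf R,\qquad \mathbf E\chi=0,\qquad \mathbf E\chi^2=1,\qquad \mathbf E|\chi|^p\le C_p\quad(p\in\mathbf N).\tag{2.1}$$
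Gaussian $\chi$ gives the real Ginibre ensemble. Fix $C_0$ and let $\mathbf D_N=\{z:|z|^2\le1+C_0N^{-1/2}\}$. Denote the singular values of $X-z$ by $s_1\le s_2\le\cdots$, and put
$$\rho=\max\{1-|z|^2,N^{-1/2}\}^{1/2},\qquad \ell=\frac1{N\rho},\qquad \Xi_N^z=\sum_i\delta_{s_i/\ell}.$$
For $|z|\le 1$, $\ell^2$ is the scale $c(N,\tilde\delta)$ of [8].

**Theorem 2.1.** Let $f_1,\dots,f_m\in C_c^\infty(\mathbf R)$ be even, and let $F$ be smooth with polynomially bounded derivatives of all orders. Then, uniformly in $z_1,\dots,z_m\in\mathbf D_N$,
$$(\mathbf E-\mathbf E^{\rm Gin})\,F\big(\Xi_N^{z_1}(f_1),\dots,\Xi_N^{z_m}(f_m)\big)=O(N^{-1/8+\epsilon})$$
for every $\epsilon>0$, where $\mathbf E^{\rm Gin}$ refers to the real Ginibre ensemble.

**Theorem 2.2.** For each $(\tilde\eta,\tilde\delta)\in[0,\infty]\times(-\infty,\infty]$ there is a point process $\Xi_{\tilde\eta,\tilde\delta}$ on $(0,\infty)$, with infinitely many points, with the following property. If $X$ satisfies (2.1) and
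$$N^{1/2}|\Im z_N|\to\tilde\eta,\qquad N^{1/2}(1-|z_N|^2)\to\tilde\delta,\tag{2.2}$$
then $\Xi_N^{z_N}\to\Xi_{\tilde\eta,\tilde\delta}$ in law, and all correlation measures converge vaguely on $[0,\infty)^k$. Moreover:

1. $\Xi_{\infty,\tilde\delta}$ is the limit, in the same sense, for the complex Ginibre ensemble along any sequence with $N^{1/2}(1-|z_N|^2)\to\tilde\delta$.
2. For $\tilde\eta<\infty$, $\Xi_{\tilde\eta,\infty}$ is the limit in law of the singular values of $N(X'+\mathrm i\tilde\eta N^{-1/2}X'')$, where $X',X''$ are independent real Ginibre matrices.

The model in (2) is the chiral orthogonal–unitary crossover; see [16, 18] for the Pfaffian structure of such transitions. Part (1), together with Edelman's formula for the complex Ginibre ensemble [13], gives the following.

**Corollary 2.3.** If $\tilde\eta=\tilde\delta=\infty$ in (2.2), then $\mathbf P\big(N\sqrt{1-|z_N|^2}\,s_1>x\big)\to e^{-x^2}$ for all $x\ge0$.

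**Remark 2.4.** Let $I^{(\mathbf R)}$ be the triple integral of [8, Theorem 2.1]. In the parameter range of that theorem, Theorem 2.1 extends the formula to all matrices satisfying (2.1): for $\varphi\in C_c^\infty(0,\infty)$,
$$\mathbf E\sum_i\varphi(s_i^2/\ell^2)=\frac{1\wedge\tilde\delta^{-1}}{\pi}\int\varphi(\lambda)\,\Im I^{(\mathbf R)}(\lambda,\tilde\eta,\tilde\delta)\,\mathrm d\lambda+O(N^{-1/8+\epsilon}).$$

**Remark 2.5.** Our statements involve test functions, since no density exists for discrete $\chi$. We do not obtain a rate in Theorem 2.2, or a closed formula for the higher correlation functions when both parameters are finite.

## 3. Comparison with the Ginibre ensemble

### 3.1. A priori bounds

Let
$$H^z=\begin{pmatrix}0&X-z\\(X-z)^*&0\end{pmatrix},\qquad G^z(w)=(H^z-w)^{-1},$$
with $N\times N$ blocks $G^{pq}$. For $y>0$ let $\mathfrak v>0$ solve $1/\mathfrak v=y+\mathfrak v+|z|^2/(y+\mathfrak v)$. We use the local law from [1], [10, Theorem 3.1] and [11, Proposition 1]; see also [12, Section 3.1]. Uniformly in $z\in\mathbf D_N$ and $N^{-1}\le y\le1$,
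$$\max_{a,b}|G_{ab}(\mathrm iy)|\prec1,\qquad |\langle G^{pp}(\mathrm iy)\rangle-\mathrm i\mathfrak v|+\Big|\langle G^{12}(\mathrm iy)\rangle+\frac{z\mathfrak v}{\mathfrak v+y}\Big|\prec\frac1{Ny}.\tag{3.1}$$
Set $\tau=N^{-3/4}$. Then $\ell\le\tau$, and $\mathfrak v\sim\rho$ for $\ell\le y\le\tau$.

By the Helffer–Sjöstrand formula,
$$\Xi_N^z(f)=\frac1{2\pi}\int\bar\partial\tilde f(w)\,\ell\operatorname{Tr}G^z(\ell w)\,\mathrm d^2w,\tag{3.2}$$
where $\tilde f$ has compact support and $\bar\partial\tilde f$ vanishes to infinite order on $\mathbf R$. We may therefore suppress fixed powers of $|\Im w|^{-1}$ in all estimates.

Write $G=G^z(\ell w)$, $K=\ell G^2$ and $Q=\mathbf 1(|H^z|>\tau)$. We have $|G|\lesssim|G(\mathrm i\ell)|$ and $|G|Q\lesssim|G(\mathrm i\tau)|$. The resolvent identity, the identity $y|G(\mathrm iy)|^2=\Im G(\mathrm iy)$ and (3.1) give $\Xi_N^z(f)\prec1$ and
$$\max_{a,b}(|G_{ab}|+|K_{ab}|)\prec1,\qquad \|G\|_2+\|K\|_1\prec N\rho,\qquad \|GQ\|_2+\|KQ\|_1\prec N^{7/8}.\tag{3.3}$$

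Regard the observable of Theorem 2.1 as a function $\Phi$ of the complex matrices $L_j=X-z_j$, with the scales $\ell_j$ fixed. Let $\partial_{ab}$ and $\mathcal D_{ab}$ be the derivatives at $\varepsilon=0$, for real $\varepsilon$, along
$$L_j\mapsto L_j+\varepsilon E_{ab}\quad(\text{all }j)\qquad\text{and}\qquad L_j\mapsto L_j+\varepsilon z_jE_{ab}\quad(\text{all }j),$$
respectively. These operators commute. For a fixed polynomial $P$ in them, put
$$[P]=\mathbf E\,P\Phi .$$
The bracket is invariant under permutations of the indices.

Every derivative of $\ell\operatorname{Tr}G$ is a sum of products of one entry of $K$ and entries of $G$. Hence $P\Phi\prec1$. By resolvent expansion, this bound and the entrywise bounds persist if one entry of $X$ is changed by $O_\prec(N^{-1/2})$. This controls the remainders in the cumulant expansion
$$\mathbf E\,x_{ab}\,g=\sum_{k=1}^{n}\frac{\kappa_{k+1}}{k!\,N^{(k+1)/2}}\,\mathbf E\,\partial_{ab}^kg+O_\prec(N^{-(n+2)/2}),\qquad g=P\Phi,\tag{3.4}$$
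where $\kappa_k$ are the cumulants of $\chi$.

### 3.2. Loop equations

Let $\mathsf L_{ab}$ be the derivation on polynomials that replaces a row index $a$ by $b$. Thus $\mathsf L_{ab}\partial_{cd}=\delta_{ac}\partial_{bd}$, and likewise for $\mathcal D$. Let $\mathsf R_{ab}$ do the same for column indices.

**Lemma 3.1.** For every fixed $P$ and all $a,b$,
$$\frac1N\sum_c[\partial_{ac}\partial_{bc}P]+\frac{\kappa_3}{2N^{3/2}}\sum_c[\partial_{ac}^2\partial_{bc}P]-[\mathcal D_{ba}P]+[\mathsf L_{ab}P]\prec N^{-3/4},\tag{3.5}$$
$$\frac1N\sum_c[\partial_{ca}\partial_{cb}P]+\frac{\kappa_3}{2N^{3/2}}\sum_c[\partial_{ca}^2\partial_{cb}P]-[\mathcal D_{ab}P]+[\mathsf R_{ab}P]\prec N^{-3/4}.\tag{3.6}$$

*Proof.* Let $\mathcal V$ be the derivative along $L_j\mapsto(1+\varepsilon E_{ba})L_j$. Since $HG^2=G+wK$,
$$\mathcal V\,\ell\operatorname{Tr}G=-\ell\big((G+wK)_{ab}+(G+wK)_{ba}\big).$$
This expression and all its derivatives are $O_\prec(\ell)$. Hence $P\mathcal V\Phi\prec N^{-3/4}$.

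On the other hand, $P\mathcal V=\mathcal VP+\mathsf L_{ab}P$, and at $L_j=X-z_j$ we have $\mathcal V=\sum_cx_{ac}\partial_{bc}-\mathcal D_{ba}$. Taking expectations and applying (3.4) with $n=2$ gives (3.5). The variation $L_j\mapsto L_j(1+\varepsilon E_{ab})$ gives (3.6) in the same way. ∎

**Lemma 3.2.** We have $[\partial_{12}^3]\prec N^{-3/4}$ and
$$[\partial_{12}^4]=3[\mathcal D_{11}\mathcal D_{22}]+6[\mathcal D_{12}\mathcal D_{21}]-12[\mathcal D_{11}]+O_\prec(N^{-1/2}).$$

*Proof.* The derivation $\mathsf Q_{ab}=\mathsf L_{ab}+\mathsf R_{ab}-\mathsf L_{ba}-\mathsf R_{ba}$ generates the simultaneous rotation of row and column indices in the plane $(a,b)$. Add (3.5) and (3.6), and subtract the same equations with $a$ and $b$ exchanged. The second order terms and the $\mathcal D$ terms cancel, leaving
$$[\mathsf Q_{ab}P]=-\frac{\kappa_3}{2N^{3/2}}\sum_c[C_{abc}P]+O_\prec(N^{-3/4}),\tag{3.7}$$
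where $C_{abc}=\partial_{ac}^2\partial_{bc}-\partial_{bc}^2\partial_{ac}+\partial_{ca}^2\partial_{cb}-\partial_{cb}^2\partial_{ca}$. In particular $[\mathsf Q_{ab}P]\prec N^{-1/2}$.

*Third order.* Suppose an index $a$ occurs an odd number of times in a monomial $P$, counting rows and columns together. Choose $b$ not occurring in $P$. Then $e^{\pi\mathsf Q_{ab}}P=-P$, so
$$2[P]=-\int_0^\pi[\mathsf Q_{ab}\,e^{\theta\mathsf Q_{ab}}P]\,\mathrm d\theta\prec N^{-1/2}.\tag{3.8}$$
Now take $P=\partial_{12}^3$ and $(a,b)=(1,3)$, and insert (3.7) into the integral. For $c\ne2$, every monomial of $C_{13c}\,e^{\theta\mathsf Q_{13}}P$ contains the index $2$ exactly three times. Its bracket is therefore $O_\prec(N^{-1/2})$ by (3.8). This gives $[\partial_{12}^3]\prec N^{-1}+N^{-3/4}$.

*Fourth order.* Write $\approx$ for equality up to $O_\prec(N^{-1/2})$. Apply (3.7) to $\mathsf Q_{23}(\partial_{12}^3\partial_{13})$, relabel, and apply it to $\mathsf Q_{12}(\partial_{13}^2\partial_{14}\partial_{24})$. We obtain
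$$[\partial_{12}^4]\approx3[\partial_{13}^2\partial_{14}^2]\approx3[\partial_{13}^2\partial_{24}^2]+6[\partial_{13}\partial_{23}\partial_{14}\partial_{24}].$$
If $c\ne a,b$ does not occur in $P$, then (3.5) and permutation invariance give
$$[\partial_{ac}\partial_{bc}P]\approx[\mathcal D_{ba}P]-[\mathsf L_{ab}P].$$
Repeated use of this relation yields
$$[\partial_{13}^2\partial_{24}^2]\approx[\mathcal D_{11}\partial_{24}^2]\approx[\mathcal D_{11}\mathcal D_{22}],$$
$$[\partial_{13}\partial_{23}\partial_{14}\partial_{24}]\approx[\mathcal D_{21}\partial_{24}\partial_{14}]-[\partial_{24}^2]\approx[\mathcal D_{12}\mathcal D_{21}]-[\mathcal D_{11}]-[\mathcal D_{22}].$$
Since $[\mathcal D_{22}]=[\mathcal D_{11}]$, the claim follows. ∎

### 3.3. The overlap terms

Write $1-Q=\Pi_1^z\oplus\Pi_2^z$. These are the projections onto the left and right singular vectors of $X-z$ with singular values at most $\tau$. The next lemma is proved in Appendix A.1.

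**Lemma 3.3.** Uniformly in $z,z'\in\mathbf D_N$, we have $\rho(z)\,\mathbf E\|\Pi_1^z\Pi_2^{z'}\|\prec N^{-1/8}$.

**Lemma 3.4.** The brackets $[\mathcal D_{11}]$, $[\mathcal D_{11}\mathcal D_{22}]$ and $[\mathcal D_{12}\mathcal D_{21}]$ are $O_\prec(N^{-1/8})$.

*Proof.* Up to $O_\prec(N^{-1})$, we may replace the indices $1,2$ by $a,b$ and average over them. Direct differentiation gives
$$\mathcal D_{ab}\,\ell\operatorname{Tr}G=-zK^{21}_{ba}-\bar zK^{12}_{ab},$$
$$\mathcal D_{ab}\mathcal D_{cd}\,\ell\operatorname{Tr}G=z^2K^{21}_{da}G^{21}_{bc}+|z|^2\big(K^{11}_{ca}G^{22}_{bd}+K^{22}_{db}G^{11}_{ac}\big)+\bar z^2K^{12}_{cb}G^{12}_{ad}+(ab\leftrightarrow cd).$$
Note also that $(G^z)^T=G^{\bar z}$. Put $\bar p=3-p$. By the chain rule and (3.2), each averaged term is a factor $O_\prec(1)$ times one of
$$\langle K^{p\bar p}\rangle,\qquad N^{-2}\operatorname{Tr}K^{pq}\tilde G^{\bar q\bar p}.$$
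Here $K$ belongs to a point $z$, and $\tilde G$ is a matrix of type $G$ or $K$ belonging to a point $z'$, with $z,z'\in\{z_j,\bar z_j:j\le m\}$.

Split each matrix using its projections $Q$ and $1-Q$. By (3.3), terms containing $Q$ are $O_\prec(N^{-1/8})$. The remaining terms satisfy
$$|\langle\Pi_p^zK^{p\bar p}\Pi_{\bar p}^z\rangle|\prec\rho(z)\|\Pi_1^z\Pi_2^z\|,$$
$$N^{-2}\big|\operatorname{Tr}K^{pq}\Pi_q^z\Pi_{\bar q}^{z'}\tilde G^{\bar q\bar p}\big|\prec\rho(z)\rho(z')\|\Pi_q^z\Pi_{\bar q}^{z'}\|.$$
Lemma 3.3 completes the proof. ∎

### 3.4. Proof of Theorem 2.1

Let $\mathrm dX_t=-\frac12X_t\,\mathrm dt+N^{-1/2}\mathrm dB_t$ with $X_0=X$, where $B_t$ is a matrix of independent real Brownian motions. Each $X_t$ satisfies (2.1), uniformly in $t$. Itô's formula and (3.4) with $n=3$ give
$$\frac{\mathrm d}{\mathrm dt}\mathbf E\Phi=-\frac{\kappa_3(t)}4N^{1/2}[\partial_{12}^3]-\frac{\kappa_4(t)}{12}[\partial_{12}^4]+O_\prec(N^{-1/2}),$$
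where the diagonal entries have been absorbed in the error. By Lemmas 3.2 and 3.4, the right side is $O_\prec(N^{-1/8})$.

Integrate up to $T=C\log N$. We have $X_T=e^{-T/2}X+(1-e^{-T})^{1/2}X^{\rm Gin}$ in law, and $\Phi$ has a Lipschitz constant polynomial in $N$. For large $C$, replacing $X_T$ by $X^{\rm Gin}$ therefore costs $O(N^{-1})$. ∎

## 4. Derivation of the limiting process

In this section $X$ is a real Ginibre matrix and (2.2) holds. By symmetry we assume $\Re z,\Im z\ge0$. Put
$$\zeta=N^{1/2}z,\qquad \nu=N\rho^2,\qquad \mu_i=(\ell/s_i)^2,$$
with $\mu_i=0$ for $i>N$. Note that $\nu\to\infty$.

### 4.1. Eigenvalues of the real Ginibre ensemble

We use three known facts about $N^{1/2}X$. They come from [14] and [2], with odd $N$ treated in [15]; see also the review [5].

**(E1) Schur form.** The matrix is orthogonally conjugate to a block upper triangular matrix $U$. The entries above the diagonal blocks are independent standard Gaussians, independent of the blocks $\Lambda=(\Lambda_j)$. Each block is either a real eigenvalue $\lambda_j$ or
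$$\begin{pmatrix}\alpha&b\\-c&\alpha\end{pmatrix},\qquad b\ge c>0,\quad bc=\beta^2,\quad\lambda_j=\alpha+\mathrm i\beta,\quad\beta>0 .$$
Given the eigenvalues, the differences $d_j=b-c$ are independent, with densities proportional to $d(d^2+4\beta^2)^{-1/2}e^{-d^2/2}$. Their moments are bounded uniformly in $\beta$.

The Jacobian computation behind this is valid for any ordering of the blocks. We number them from the bottom, in increasing order of $r_j=|\lambda_j-\zeta|$.

**(E2) Non-real eigenvalues.** Define
$$\mathsf k(\lambda,\lambda')=e^{-(|\lambda|^2+|\lambda'|^2)/2}\sum_{k\le N-2}\frac{(\lambda\bar\lambda')^k}{k!},\qquad \omega(\lambda)^2=\frac{e^{2(\Im\lambda)^2}\operatorname{erfc}(\sqrt2|\Im\lambda|)}{\sqrt{2\pi}},$$
$$\varkappa(\lambda,\lambda')=\omega(\lambda)\omega(\lambda')(\lambda-\lambda')\,\mathsf k(\lambda,\bar\lambda').$$
The $k$-point function in the upper half plane $\mathbf H$ is $\mathrm i^{-k}$ times the Pfaffian of $\varkappa$ evaluated at $\lambda_1,\bar\lambda_1,\dots,\lambda_k,\bar\lambda_k$. In particular, the intensity $\varrho(\lambda)=2\,\Im\lambda\,\omega(\lambda)^2\,\mathsf k(\lambda,\lambda)$ is bounded.

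**(E3) Near the real axis.** The Pfaffian kernel of the real eigenvalues is uniformly bounded at pairs of points at distance at most $1$. By Hadamard's inequality, their $k$-point function on any unit interval is at most $(Ck)^{k/2}$.

If $x_N\ge0$ and $N^{1/2}-x_N\to\tilde\delta/2\in(-\infty,\infty]$, then the real and non-real eigenvalues shifted by $-x_N$ converge jointly in law. The limit depends only on $\tilde\delta$ and has correlation densities.

The limits in [2] are stated for $x_N=uN^{1/2}$, and general sequences follow from the same kernel. For finite $\tilde\delta$ one translates the edge limit. For $\tilde\delta=\infty$, the kernel depends on $N$ only through the truncation in $\mathsf k$ and a term bounded by a multiple of the $\chi_N$ density at $|\lambda|$. Both are negligible when $N^{1/2}-|\lambda|\to\infty$.

### 4.2. A recursion for Gram matrices

Let $V$ be an independent $N\times n$ standard complex Gaussian matrix, and set
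$$W=(U-\zeta)^{-1}V,\qquad A=I+W^*W.$$
By unitary invariance of $V$,
$$\nu^{-1}(A-I)=\mathcal M_n:=\sum_i\mu_i\,g_i^*g_i,\tag{4.1}$$
where the $g_i$ are standard complex Gaussian rows of length $n$, independent of each other and of $U$.

Solve for the block rows $W_j$ from the bottom:
$$W_j=(\Lambda_j-\zeta)^{-1}\xi_j,\qquad \xi_j=V_j-\sum_{l<j}U_{jl}W_l,\qquad A_j=I+\sum_{l\le j}W_l^*W_l.\tag{4.2}$$
Condition on $\Lambda$ and the previous steps. Then the rows $\xi$ of $\xi_j$ are independent centered Gaussian vectors, with $\mathbf E\,\xi^*\xi=A_{j-1}$ and $\mathbf E\,\xi^T\xi=\sum_{l<j}W_l^TW_l$. Consequently, in this conditional sense,
$$\mathbf E\,W_j^*W_j=p_jA_{j-1},\qquad p_j:=\|(\Lambda_j-\zeta)^{-1}\|_2^2.\tag{4.3}$$
For a real eigenvalue, $p_j=r_j^{-2}$. For a pair,
$$p_j=\psi(\lambda_j)+\frac{d_j^2}{r_j^2\,|\bar\lambda_j-\zeta|^2},\qquad \psi(\lambda)=|\lambda-\zeta|^{-2}+|\bar\lambda-\zeta|^{-2},\tag{4.4}$$
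and $|\bar\lambda_j-\zeta|\ge r_j$.

Let $J$ be the number of blocks with $r_j\le R$. By the *double limit* we mean $N\to\infty$ followed by $R\to\infty$. Set $c_R=R^2$ if $\tilde\delta=\infty$, and $c_R=(1\vee\tilde\delta)R$ otherwise. The following two lemmas are proved in Appendix A.2.

**Lemma 4.1.** In the double limit, $\sum_{j>J}p_j^2\to0$ and $c_R\nu^{-1}\prod_{j>J}(1+p_j)\to1$ in probability.

**Lemma 4.2.** For each $q\ge1$ there are $n_0$ and $C$ such that, for all large $N$ and all $n\ge n_0$,
$$\mathbf E\prod_j(1+np_j+n^2p_j^2)^{q/n}\le C\nu^q.$$

By (4.3), the matrices
$$\hat A_j=\frac{A_J^{-1/2}A_jA_J^{-1/2}}{\prod_{J<l\le j}(1+p_l)},\qquad j\ge J,$$
form a martingale given $\Lambda$, starting at $I$. A centered Gaussian matrix $Y$ satisfies $\mathbf E\|Y\|_2^4\le3(\mathbf E\|Y\|_2^2)^2$. The conditional second moment of the $j$-th increment is thus at most $3np_j^2\|\hat A_{j-1}\|_2^2$, and
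$$\mathbf E\big[\|\hat A_j-I\|_2^2\,\big|\,\Lambda\big]\le n\Big(\exp\Big(3n\sum_{l>J}p_l^2\Big)-1\Big).$$
Together with Lemma 4.1, this shows that for fixed $n$ and $\epsilon>0$,
$$(1-\epsilon)\,c_R^{-1}A_J\le\nu^{-1}A\le(1+\epsilon)\,c_R^{-1}A_J\tag{4.5}$$
with probability tending to one in the double limit.

Everything in this subsection also holds for the complex Ginibre ensemble. There all blocks are scalars, and (4.2) becomes
$$A_j=A_{j-1}+r_j^{-2}\gamma_j^*\gamma_j,\tag{4.6}$$
where $\gamma_j$ is a circular Gaussian row with covariance $A_{j-1}$.

### 4.3. The nearby eigenvalues and the case $\tilde\eta=\infty$

We claim that, for fixed $R$, $A_J$ converges in law to a limit depending only on $(\tilde\eta,\tilde\delta)$, $R$ and $n$.

For $\tilde\eta<\infty$ this follows from (E1), (E3) and (4.2). Indeed, the limiting eigenvalue process almost surely has no point at $\zeta$, none at distance $R$ from it, and no ties among the $r_j$.

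For the complex Ginibre ensemble, the distances $r_j$ converge to a process depending only on $\tilde\delta$. This follows from rotation invariance and the usual bulk and edge limits [2, Appendix]. The claim then follows from (4.6).

Now let $\tilde\eta=\infty$. For $\lambda,\lambda'$ within distance $R$ of $\zeta$, we have $\omega^2=(1+o(1))/(2\pi\Im\zeta)$. Hence
$$\varkappa(\lambda,\lambda')\to0,\qquad \varkappa(\lambda,\bar\lambda')=\frac{\mathrm i}\pi\,\mathsf k(\lambda,\lambda')+o(1).$$
The Pfaffians in (E2) reduce to $\det(\mathsf k/\pi)$, the correlation functions of the complex Ginibre ensemble of size $N-1$. So the $r_j$ have the same limit as in the complex case.

Moreover, $\beta\to\infty$ while $d_j$ stays tight. For $j\le J$ this gives
$$(\Lambda_j-\zeta)^{-1}=(\lambda_j-\zeta)^{-1}(ee^*+o(1)),\qquad e=2^{-1/2}(1,\mathrm i)^T.$$
Since $e^Te=0$, the row $\gamma_j=e^*\xi_j$ is circular Gaussian with covariance $A_{j-1}$. Thus (4.2) converges to (4.6), and $A_J$ has the same limit as for the complex Ginibre ensemble.

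### 4.4. Proof of Theorem 2.2, except for part (2)

*Convergence in law.* By (4.5) and Section 4.3, $A/\nu$ is tight. In the double limit it differs by $o(1)$ in probability from a matrix that converges in law for each $R$. Hence $\mathcal M_n$ converges in law for every $n$.

The Paley–Zygmund inequality, applied to $\mathcal M_1$ given $\mu$, shows that $\Sigma=\sum_i\mu_i$ is tight. The nonzero eigenvalues of $\mathcal M_n/n$ are those of the matrix $(\sqrt{\mu_i\mu_k}\,g_ig_k^*/n)_{i,k}$. Given $\mu$, its mean squared Hilbert–Schmidt distance from $\operatorname{diag}(\mu)$ is $\Sigma^2/n$. Letting $n\to\infty$ and using the Hoffman–Wielandt inequality, we conclude that $(\mu_i)$ converges in law in the space of square summable sequences.

Since $\mu_i\le\Sigma/i$, the process $\Xi_N^z$ converges as well. Its limit depends only on $(\tilde\eta,\tilde\delta)$. For $\tilde\eta=\infty$ it is the complex Ginibre limit.

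*The limit has infinitely many points.* It suffices to treat $\tilde\eta<\infty$ and the complex ensemble. Lemma 4.1, applied at two radii, shows that $J\to\infty$ in probability in the double limit.

Fix $k$, and let $U_k$ be the bottom corner of $U$ formed by the first $k$ blocks. Then $\|U_k-\zeta\|$ is tight. Run (4.2) with $V$ replaced by the inclusion of these coordinates, and omit the summand $I$ from $A$ and $A_j$. Equation (4.3) still holds for $j>k$, so (4.5) remains true. Also $A_J\ge A_k\ge\|U_k-\zeta\|^{-2}$. Therefore $\mu_k\ge\lambda_{\min}(A)/\nu$ is bounded away from zero in probability.

*Correlation measures.* Return to Gaussian $V$. The ratio $\det A_j/\det A_{j-1}$ equals $\det(I+Y)$ with $Y=W_jA_{j-1}^{-1}W_j^*$, a matrix of size at most two. It is thus at most $(1+\frac12\operatorname{Tr}Y)^2$. Conditionally, $\mathbf E\operatorname{Tr}Y=np_j$ and $\mathbf E(\operatorname{Tr}Y)^2\le3n^2p_j^2$. Hence
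$$\mathbf E[\det A\mid\Lambda]\le\prod_j(1+np_j+n^2p_j^2).$$
By Cauchy–Binet, $\mathbf E[\det\mathcal M_n\mid U]\ge n!\,\mu_n^n$. Since $\mathcal M_n\le A/\nu$, conditional Jensen's inequality and Lemma 4.2 give
$$\mathbf E\mu_n^q\le C(n!)^{-q/n}\le C'n^{-q},\qquad n\ge\max\{n_0,q\}.$$
Consequently $\mathbf P(\Xi_N^z[0,x]\ge n)\le C'x^{2q}n^{-q}$ for every $q$. All moments of the counting functions are bounded uniformly in $N$, so the correlation measures converge.

*General entries.* Theorem 2.1 with bounded $F$ transfers the convergence in law to any $X$ satisfying (2.1). With polynomial $F$ it transfers the moment bounds. ∎

### 4.5. The case $\tilde\delta=\infty$: proof of part (2)

Since the limit depends only on $(\tilde\eta,\tilde\delta)$, we may take $z=-\mathrm i\tilde\eta N^{-1/2}$. Then $N\ell\to1$. Let $t_i=1/(Ns_i(X))$ be formed from the singular values of the unshifted matrix, and put $T=\operatorname{diag}(t_i)$ and $u=\mathrm i\tilde\eta$.

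By bi-orthogonal invariance, the singular values of both $N(X-z)$ and the model in (2) are distributed as those of
$$T^{-1}+u\Gamma,$$
with $\Gamma$ independent of $T$. In the first case $\Gamma$ is $N^{1/2}$ times a Haar orthogonal matrix. In the second it has independent standard Gaussian entries.

The $t_i$ converge jointly in law by Section 4.4 at $z=0$. Delete $k\ge2$ rows of $X$, and use interlacing and the mean of an inverse Wishart matrix. This gives $\mathbf E\sum_{i>k}t_i^2\le1/(k-1)$. So $t$ converges in law as a square summable sequence. By Skorokhod's theorem we may condition on $t$ and assume that it converges in norm.

Write $(T^{-1}+u\Gamma)^{-1}=\mathcal N/\Delta$, where $t_S=\prod_{i\in S}t_i$ and
$$\Delta=\sum_Su^{|S|}t_S\det\Gamma_{S,S},\qquad \mathcal N_{ab}=\sum_{S\ni a,b}\pm\,u^{|S|-1}t_S\det\Gamma_{S\setminus b,\,S\setminus a}.$$
Within each sum the minors are orthogonal in $L^2$, by invariance under sign changes of rows. A $k\times k$ minor has second moment $k!$ in the Gaussian case and $N^k/\binom Nk$ in the Haar case. Both are at most $k^k$.

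The terms with $|S|=k$ thus contribute at most $C^kk^k\sum_{|S|=k}t_S^2$ to $\mathbf E(|\Delta|^2+\|\mathcal N\|_2^2)$. For any fixed $M$,
$$k^k\sum_{|S|=k}t_S^2\le M^{-k}\prod_i(1+Mk\,t_i^2)=M^{-k}e^{o(k)},$$
uniformly in $N$, because $t$ converges in norm. Large $|S|$ is therefore uniformly negligible. For bounded $|S|$, so are the sets containing a large index.

The remaining terms involve a fixed corner of $\Gamma$, which converges to independent standard Gaussians in both cases. Hence $(\Delta,\mathcal N)$ has the same limit in law for both models, with $\mathcal N$ converging in Hilbert–Schmidt norm.

It remains to check that the limiting $\Delta$ is almost surely nonzero. It is a polynomial in any finite set of entries of $\Gamma$. Given the other entries, it vanishes with probability $0$ or $1$. So $\{\Delta=0\}$ is a tail event up to null sets. Since $\mathbf E\Delta=1$, Kolmogorov's zero–one law shows that it has probability zero. The singular values of the two models therefore have the same limit. ∎

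## Appendix A. Additional technical results

### A.1. Proof of Lemma 3.3

Put $z_1=z$, $z_2=z'$ and $L_k=X-z_k$. Write
$$G^{z_k}(\mathrm i\tau)=\begin{pmatrix}\mathrm i\mathcal A_k&\mathcal C_k^*\\\mathcal C_k&\mathrm i\mathcal B_k\end{pmatrix},$$
so that
$$\mathcal A=\tau(LL^*+\tau^2)^{-1},\qquad\mathcal B=\tau(L^*L+\tau^2)^{-1},\qquad\mathcal C=L^*(LL^*+\tau^2)^{-1}.$$
Let $Z=\langle\mathcal A_1\mathcal B_2\rangle\ge0$. Since $\|\Pi_1^z\Pi_2^{z'}\|^2\le4N\tau^2Z$, it suffices to prove $\rho(z)^2\,\mathbf EZ\prec N^{1/4}$.

We have $\mathcal C^*\mathcal C\le\mathcal A/\tau$, $\mathcal C\mathcal C^*\le\mathcal B/\tau$, $\mathcal B^2\le\mathcal B/\tau$ and $\langle\mathcal A\rangle+\langle\mathcal B\rangle\prec1$. Cauchy–Schwarz then gives
$$Z+|\langle\mathcal C_1\mathcal B_2\rangle|+\tau|\langle\mathcal C_1^T\mathcal C_1\mathcal B_2\rangle|+\tau|\langle\mathcal C_1\mathcal C_2\mathcal B_2^T\rangle|\prec(Z/\tau)^{1/2}.\tag{A.1}$$

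Under a real variation $E$ of $X$,
$$\mathrm d\mathcal C=\mathcal BE^T\mathcal A-\mathcal CE\mathcal C,\qquad \mathrm d\mathcal B=-\mathcal BE^T\mathcal C^*-\mathcal CE\mathcal B.$$
The entries of $\mathcal C_1\mathcal B_2$ and their derivatives are $O_\prec(\tau^{-1})$, by (3.1) and Cauchy–Schwarz. The cumulant expansion with $n=1$ gives
$$\mathbf E\langle X\mathcal C_1\mathcal B_2\rangle=\mathbf E\Big(\langle\mathcal B_1\rangle Z-\langle\mathcal C_2^*\rangle\langle\mathcal C_1\mathcal B_2\rangle-\frac{\langle\mathcal C_1^T\mathcal C_1\mathcal B_2\rangle+\langle\mathcal C_1\mathcal C_2\mathcal B_2^T\rangle}N\Big)+O_\prec\Big(\frac1{N^{1/2}\tau}\Big).$$
Since $L_1\mathcal C_1=1-\tau\mathcal A_1$, we also have
$$\langle X\mathcal C_1\mathcal B_2\rangle=\langle\mathcal B_2\rangle-\tau Z+z_1\langle\mathcal C_1\mathcal B_2\rangle.$$

By (3.1), $\langle\mathcal B_1\rangle=\mathfrak v+O_\prec(N^{-1/4})$ with $\mathfrak v\sim\rho(z)$, and $\langle\mathcal C_2^*\rangle=-z_2+O_\prec(N^{-1/4})$. Moreover,
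$$(z_1-z_2)\langle\mathcal C_1\mathcal B_2\rangle=\langle\mathcal C_1(L_2-L_1)\mathcal B_2\rangle=\tau\langle\mathcal C_1\mathcal C_2^*\rangle-\langle(1-\tau\mathcal B_1)\mathcal B_2\rangle\prec1.$$
Combining these relations with (A.1), we obtain
$$\rho(z)\,\mathbf EZ\prec N^{1/4}+N^{1/8}(\mathbf EZ)^{1/2}.$$
This implies $\rho(z)^2\,\mathbf EZ\prec N^{1/4}$. ∎

### A.2. Proofs of Lemmas 4.1 and 4.2

Write $r=|\lambda-\zeta|$. We first establish an exponential bound and the asymptotics of a mean.

*An exponential bound.* Let $h>-1$ be a real function on $\mathbf H$ with $|h|\lesssim r^{-2}$ and $\int h^2<\infty$. We claim that
$$\log\mathbf E\prod_{\lambda_j\in\mathbf H}(1+h(\lambda_j))\le\int_{\mathbf H}h\varrho+C\int_{\mathbf H}(h^2+|h|\omega^2).\tag{A.2}$$
By (E2), the expectation is a Fredholm Pfaffian. Its square is $\det(1+\mathcal K)$ for a finite rank operator $\mathcal K$ with
$$\operatorname{Tr}\mathcal K=2\int_{\mathbf H} h\varrho,\qquad \|\mathcal K\|_2^2=2\iint_{\mathbf H^2}|h(\lambda)h(\lambda')|\big(|\varkappa(\lambda,\lambda')|^2+|\varkappa(\lambda,\bar\lambda')|^2\big).$$
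We use the inequality $|\det(1+\mathcal K)|\le\exp(\Re\operatorname{Tr}\mathcal K+\frac12\|\mathcal K\|_2^2)$.

Since $\omega^2\sim(1+|\Im\lambda|)^{-1}$ and $|\lambda-\bar\lambda'|^2=|\lambda-\lambda'|^2+4\Im\lambda\,\Im\lambda'$, the last bracket is at most
$$C\big(1+\omega(\lambda)^2\omega(\lambda')^2|\lambda-\lambda'|^2\big)\big(|\mathsf k(\lambda,\lambda')|^2+|\mathsf k(\lambda,\bar\lambda')|^2\big).$$
The assumption on $h$ gives $|h(\lambda)h(\lambda')||\lambda-\lambda'|^2\lesssim|h(\lambda)|+|h(\lambda')|$. Also $\int_{\mathbf C}|\mathsf k(\lambda,\cdot)|^2=\pi\,\mathsf k(\lambda,\lambda)\le\pi$. These bounds prove (A.2).

For the complex ensemble, the same determinant inequality gives (A.2) on $\mathbf C$ without the $\omega$ term. In what follows one then replaces $\psi$ by $r^{-2}$.

*The mean.* Let $\mathfrak m_R=\int_{\mathbf H\cap\{r>R\}}\psi\varrho$. We claim that, in the double limit,
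$$\mathfrak m_R=\log(\nu/c_R)+o(1).\tag{A.3}$$
The asymptotics of erfc and Poisson tail bounds give
$$\pi\varrho(\lambda)=\mathbf 1(|\lambda|\le N^{1/2})+O\big((1+|\Im\lambda|)^{-1}+e^{-c\,||\lambda|-N^{1/2}|}\big).$$
By dyadic decomposition, the error terms contribute $O(R^{-1}\log R)$.

Reflect the second summand of $\psi$ into the lower half plane. The resulting domain differs from $\{r>R\}$ by the set $\{\Im\lambda<0:|\lambda-\bar\zeta|\le R<r\}$. This set contributes $O(\Im\zeta/R)$ if $\tilde\eta<\infty$, and $O(R^2/(\Im\zeta)^2)$ if $\tilde\eta=\infty$. Hence
$$\mathfrak m_R=\frac1\pi\int_{|\lambda|\le N^{1/2},\ r>R}r^{-2}\,\mathrm d^2\lambda+o(1).$$

If $\tilde\delta=\infty$, polar coordinates at $\zeta$ and the intersecting chords theorem show that the main term equals $\log((N-|\zeta|^2)/R^2)$. If $\tilde\delta<\infty$, we may move $\zeta$ onto the boundary circle at a cost $O(1/R)$. The main term then becomes
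$$\frac1\pi\int_{-\pi/2}^{\pi/2}\log_+\frac{2N^{1/2}\cos\theta}R\,\mathrm d\theta=\log\frac{N^{1/2}}R+o(1).$$
This proves (A.3).

*Proof of Lemma 4.1.* The intensities and the moments of $d_j$ are bounded. By (4.4),
$$\mathbf E\sum_{j>J}p_j^2\lesssim R^{-2},\qquad \mathbf E\Big|\sum_{j>J}\log(1+p_j)-S_R\Big|\lesssim R^{-1},$$
where $S_R$ is the sum of $\psi(\lambda_j)$ over $\lambda_j\in\mathbf H$ with $r_j>R$. Apply (A.2) with $h=\exp(\pm\psi\mathbf 1_{r>R})-1$. This gives
$$\mathbf E\cosh(S_R-\mathfrak m_R)\le1+O(R^{-1}\log R).$$
So $S_R-\mathfrak m_R\to0$ in probability, and (A.3) concludes the proof. ∎

*Proof of Lemma 4.2.* By Cauchy–Schwarz, we may treat pairs and real eigenvalues separately, with $\theta=2q$ in place of $q$. By (A.3), fix $R\ge1$ such that $\mathfrak m_R\le\log\nu+C$ for large $N$.

For a pair, average over $d_j$ and define
$$1+h(\lambda)=\mathbf E_d(1+np+n^2p^2)^{\theta/n}.$$
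For $r\le R$ and $n\ge16\theta$, (4.4) gives $h\lesssim r^{-1/2}$. For $r>R$ we use, for $a,b\ge0$,
$$1+(a+b)+(a+b)^2\le(1+a+a^2)(1+b)^2,\qquad\log(1+a+a^2)\le a+\min\{a^2,1\},$$
together with $(1+nx)^{1/n}\le1+x$. Taking $a=n\psi$ and $b=nd^2r^{-4}$, we get
$$0\le h\le\theta\psi+\theta\min\{n\psi^2,n^{-1}\}+Cr^{-4}\lesssim r^{-2}.$$
The last two summands have integrals bounded uniformly in $n$. By (A.2), the expected product over pairs is at most $Ce^{\theta\mathfrak m_R}\le C'\nu^\theta$.

For a real eigenvalue, the factor is at most $(1+nr^{-2})^{2\theta/n}\le(1+r^{-2})^{2\theta}$. Partition $\mathbf R$ into the intervals $\Re\zeta+[k,k+1)$. Apply Hölder's inequality with weights $w_k=c/(1+k^2)$ summing to one. For $n\ge n_0(\theta)$, on the $k$-th interval the factor raised to the power $1/w_k$ is at most $C(1+r^{-1/2})$. By (E3), the expected product on each interval is therefore at most
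$$\sum_{l\ge0}\frac{C^l(Cl)^{l/2}}{l!}<\infty.$$
The real eigenvalues thus contribute a bounded factor. ∎

## References

[1] J. Alt, L. Erdős, T. Krüger, *Local inhomogeneous circular law*, Ann. Appl. Probab. 28 (2018); *Spectral radius of random matrices with independent entries*, Probab. Math. Phys. 2 (2021).

[2] A. Borodin, C. D. Sinclair, *The Ginibre ensemble of real random matrices and its scaling limits*, Comm. Math. Phys. 291 (2009); erratum with M. Poplavskyi, R. Tribe and O. Zaboronski, ibid. 346 (2016).

[3] P. Bourgade, G. Dubach, *The distribution of overlaps between eigenvectors of Ginibre matrices*, arXiv:1801.01219.

[4] P. Bourgade, J. Huang, *Loop equations characterize random matrix statistics*, arXiv:2607.07617.

[5] S.-S. Byun, P. J. Forrester, *Progress on the study of the Ginibre ensembles II: GinOE and GinSE*, arXiv:2301.05022.

[6] Z. Che, P. Lopatto, *Universality of the least singular value for sparse random matrices*, Electron. J. Probab. 24 (2019).

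[7] G. Cipolloni, L. Erdős, J. Henheik, D. Schröder, *Optimal lower bound on eigenvector overlaps for non-Hermitian random matrices*, arXiv:2301.03549.

[8] G. Cipolloni, L. Erdős, D. Schröder, *Density of small singular values of the shifted real Ginibre ensemble*, arXiv:2105.13720.

[9] G. Cipolloni, L. Erdős, D. Schröder, *Optimal lower bound on the least singular value of the shifted Ginibre ensemble*, arXiv:1908.01653.

[10] G. Cipolloni, L. Erdős, D. Schröder, *Fluctuation around the circular law for random matrices with real entries*, Electron. J. Probab. 26 (2021).

[11] G. Cipolloni, L. Erdős, D. Schröder, *Edge universality for non-Hermitian random matrices*, Probab. Theory Related Fields 179 (2021).

[12] G. Cipolloni, L. Erdős, Y. Xu, *Optimal decay of eigenvector overlap for non-Hermitian random matrices*, arXiv:2411.16572.

[13] A. Edelman, *Eigenvalues and condition numbers of random matrices*, SIAM J. Matrix Anal. Appl. 9 (1988).

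[14] A. Edelman, *The probability that a random real Gaussian matrix has k real eigenvalues, related distributions, and the circular law*, J. Multivariate Anal. 60 (1997).

[15] P. J. Forrester, A. Mays, *A method to calculate correlation functions for β=1 random matrices of odd size*, J. Stat. Phys. 134 (2009); H.-J. Sommers, W. Wieczorek, *General eigenvalue correlations for the real Ginibre ensemble*, J. Phys. A 41 (2008).

[16] P. J. Forrester, T. Nagao, G. Honner, *Correlations for the orthogonal-unitary and symplectic-unitary transitions at the hard and soft edges*, arXiv:cond-mat/9811142.

[17] A. Guionnet, J. Huang, X. Wang, *Bulk universality for polynomials of Wigner matrices*, arXiv:2612.10014.

[18] M. Katori, H. Tanemura, *Infinite systems of non-colliding generalized meanders and Riemann–Liouville differintegrals*, arXiv:math/0506187.

[19] J. O. Lee, K. Schnelli, *Local law and Tracy–Widom limit for sparse random matrices*, Probab. Theory Related Fields 171 (2018).

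[20] A. Maltsev, M. Osman, arXiv:2310.11429; M. Osman, arXiv:2402.04071; S. Dubova, K. Yang, *Bulk universality for complex eigenvalues of real non-symmetric random matrices with iid entries* (2024).

[21] H. Nguyen, V. Vu, *Normal vector of a random hyperplane*, Int. Math. Res. Not. (2018).

[22] G. Olshanski, A. Vershik, *Ergodic unitarily invariant measures on the space of infinite Hermitian matrices*, Amer. Math. Soc. Transl. Ser. 2, 175 (1996).

[23] M. Osman, *Universality for diagonal eigenvector overlaps of non-Hermitian random matrices*, arXiv:2409.16144.

[24] T. Tao, V. Vu, *Random matrices: the distribution of the smallest singular values*, Geom. Funct. Anal. 20 (2010).
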